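\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\begin{document}

\title{A real-space two-level solver for metallic clusters\\
with cost additive in grid size and electron number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a deterministic real-space algorithm for the zero-temperature
ground state of an isolated cluster of $N$ electrons, discretized with the
{\it Mehrstellen} stencil on $M$ grid points. When the Hartree potential is
self-consistent and the exchange-correlation potential is held fixed, the
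algorithm finds the total energy and the density to absolute accuracy
$\varepsilon$ in $(M+N^{\omega+1/2})\,{\rm polylog}(M/\varepsilon)$
operations, where $\omega$ is the exponent of matrix multiplication. It starts
from a zero potential. We assume uniform bounds on the potentials but no
spectral gap, so metals are covered. Multigrid schemes that store the orbitals
need at least $NM$ operations, whereas here the work per fine-grid point does
not grow with $N$, apart from logarithms. The proof shows that solving the
self-consistent problem inside an energy window contracts the error at a rate
independent of cluster size, grid spacing and gap. For a concave local density
functional, an outer loop also makes the exchange-correlation potential
self-consistent, at a slower guaranteed rate.
\end{abstract}
\maketitle

\section{Introduction}

Real-space grids are well suited to isolated and charged clusters. Ancilotto,
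Blandin and Toigo \cite{abt} combined the {\it Mehrstellen} discretization of
Briggs et al.\ \cite{briggs} with a Full MultiGrid (FMG) solver for the
Kohn-Sham (KS) equations. They found it faster than plane-wave codes in timing
tests and used it to study the fragmentation of ${\rm Li}_{11}^+$. For a metal
at zero temperature, with $N$ electrons on $M$ grid points, three difficulties
remain.

a) Every orbital is kept on the finest grid. A relaxation sweep costs $NM$
operations, and a Gram-Schmidt or Ritz step costs $N^2M$.

b) Self-consistency is reached by density mixing, with no bound on the number
of cycles. The standard convergence analyses at zero temperature assume a gap
at the Fermi level \cite{scf}.

c) Linear-scaling methods avoid the orbitals, but need a gap or a positive
temperature to localize the density matrix \cite{linear}. Stochastic methods,
for which Cai and Lindsey \cite{cai} proved convergence in the Hartree model,
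have a cost that is a power of the inverse accuracy. Dissociation energies call
for high absolute accuracy: the two channels in Ref.~\cite{abt} differ by
$0.04$~eV.

Several approaches reduce the cost in a). The Ritz step can be moved to a
coarse level \cite{coarseritz}, and later multigrid and filtering schemes have
better constants \cite{later}. Multilevel correction methods \cite{hxx,hxx2}
solve the nonlinear problem only in a small subspace. All of these methods
update each orbital on the fine grid, so they need at least $NM$ operations.
Selected inversion \cite{pexsi} needs about $M^2$ operations per density
evaluation in three dimensions. The closest precedents for the present work are
filtered and adaptive local bases \cite{filter,alb}, which compress the grid to
a few localized functions per atom and are rebuilt as the potential changes. We
know of no bound on the total cost of reaching self-consistency with such bases.

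We prove that the zero-temperature problem with self-consistent Hartree
potential can be solved to accuracy $\varepsilon$ in
\begin{equation}
(M+N^{\omega+1/2})\,{\rm polylog}(M/\varepsilon)
\label{cost}
\end{equation}
operations {\it in total}, without a gap and without an initial guess. The
exponent of $N$ is $7/2$ with ordinary linear algebra. It is below $2.88$ with
the bound on $\omega$ of Ref.~\cite{alman}, and $11/4+o(1)$ with that of the
recent preprint \cite{openai}. Ignoring logarithms, and using fast
multiplication, Eq.~(\ref{cost}) is smaller than a single Gram-Schmidt step of
Ref.~\cite{abt} at every resolution. It is smaller than the cost of writing
down the orbitals when $M\gg N^{\omega-1/2}$. For $M\ge N^{\omega+1/2}$ it
equals the cost of reading the potential.

The idea of solving the nonlinear problem in a subspace comes from
Refs.~\cite{hxx,mvp}. Our basis is a variant of filtration \cite{filter} and of
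smoothed aggregation and localized multiscale bases \cite{sa}. The new
ingredients are a gap-free contraction estimate that is uniform in the size of
the cluster, a constraint on the coarse level that keeps all iterates bounded,
and a fast solver for the coarse problem.

Section II describes the method, and Section III proves its convergence and
cost. Section IV treats exchange-correlation and fragmentation energies, and
Section V summarizes the results and their limits.

\section{Computational method}

\subsection{Grid representation of the Kohn-Sham problem}

We use atomic units and the cell $(0,L)^3$, $L\ge1$, with spacing $h$ and
$M=(L/h-1)^3$ interior points. Grid functions vanish on the faces, and
$\langle f,g\rangle=h^3\sum_xf(x)g(x)$. The {\it Mehrstellen} scheme replaces
$-\nabla^2$ by $B^{-1}A$. The stencil $h^2A$ has weights $4$, $-1/3$ and $-1/6$
on the center, the 6 nearest and the 12 next-nearest neighbors. The stencil $B$
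has weights $1/2$ and $1/12$ on the center and the nearest neighbors. Both are
diagonal in the sine modes, with wave numbers
$k_j\in(\pi/L)\{1,\dots,L/h-1\}$. With $s_j=\sin^2(k_jh/2)$ and
$\sigma=s_1+s_2+s_3$, their eigenvalues are
\begin{equation}
A(k)=\frac4{h^2}\Big(\sigma-\frac23\sum_{i<j}s_is_j\Big),\qquad
B(k)=1-\frac\sigma3 .
\label{symbols}
\end{equation}
The kinetic operator $T=\frac12B^{-1}A$ is symmetric, with eigenvalues $t(k)$.
The Poisson equation is solved by $\cC=2\pi T^{-1}$. We write
$\|\rho\|_\cC^2=\langle\rho,\cC\rho\rangle$ for charges and
$\|\phi\|_e^2=\langle\phi,\cC^{-1}\phi\rangle$ for potentials.

As usual, the ionic pseudopotential is split into the Coulomb potential of a
smeared ionic charge $n$ and a short-ranged operator $V$. A fixed
exchange-correlation potential is included in $V$. So is the harmonic function
generated by any prescribed boundary values of the electrostatic potential. Let
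$\Gamma$ be the set of density matrices with $0\le\gamma\le1$ and
$\Tr\gamma=N$, and let $\rho_\gamma(x)=h^{-3}\gamma(x,x)$. We minimize
\begin{equation}
E(\gamma)=\Tr\,(T+V)\gamma+\tfrac12\|\rho_\gamma-n\|_\cC^2
\label{energy}
\end{equation}
over $\Gamma$. This is the reduced Hartree-Fock model \cite{solovej}. Double
occupancy amounts to doubling $\cC$ and changes only constants. The minimizers
solve the KS equations, with the lowest levels filled and possibly fractional
occupations at the Fermi level. They share one energy $E_*$, one density
$\rho_*$ and one potential $\phi_*=\cC(\rho_*-n)$.

We assume that the following hold for some $K\ge1$.

(H1) $K^{-1}\le N/L^3\le K$ and $M\ge2N$.

(H2) $V$ is real and symmetric. Its matrix entries satisfy
$|V(x,y)|\le v(x-y)$, where $\sum_zv(z)\le K$ and $v(z)=0$ for $|z|>K$. It can
be applied with $O(K)$ operations per grid point of the region concerned.

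(H3) $\|n\|_\infty\le K$ and $\|\phi_*\|_\infty\le K$.

Hypothesis (H2) covers a bounded local potential plus bounded Kleinman-Bylander
projectors at a bounded density of atoms. Nothing is assumed about the spectrum
or about the smoothness of $V$.

Set $H_\phi=T+V+\phi$. For a subspace $\cW$, let $\Omega_\cW(H)$ be the sum of
the lowest $N$ Ritz values of $H$ in $\cW$, and define
\begin{equation}
D_\cW(\phi)=\Omega_\cW(H_\phi)-\langle n,\phi\rangle-\tfrac12\|\phi\|_e^2 .
\label{dual}
\end{equation}
We omit the subscript when $\cW$ is the whole grid space. Then $D_\cW\ge D$,
and $D_\cW+\frac12\|\cdot\|_e^2$ is concave. By the minimax theorem,
$\max D_\cW$ is the minimum of $E$ over density matrices supported in $\cW$. In
particular $E_*=\max D=D(\phi_*)$.

We count operations on real numbers, including square roots and tabulated
sines. The accuracy is $\varepsilon\in(0,1)$, and
$\Lambda=\log(2M/\varepsilon)$. The symbol $\Ot$ hides a fixed power of
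$\Lambda$, and $C$ denotes constants that depend only on $K$. We fix
$\omega\in(2,3]$ such that $d\times d$ matrices can be multiplied in
$O(d^\omega)$ operations. Cholesky factorization and inversion of positive
definite matrices then have the same cost. A symmetric matrix can be
diagonalized deterministically, with relative backward error $\delta$, in
$O(d^\omega\log d+d^2\,{\rm polylog}(d/\delta))$ operations \cite{sobczyk}.

\subsection{Two-level approach to the Kohn-Sham problem}

On the fine level we build a small basis that contains the states of the
current Hamiltonian up to an energy $c$. On the coarse level we solve the whole
self-consistent problem in that basis. The $f$-sum rule suggests why this
should converge. When the potential changes by $u$, the states above $c$
contribute at most about $c^{-2}\int\rho|\nabla u|^2$ to the second-order
energy. This is small compared with the electrostatic energy of $u$ once $c$ is
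well above the plasma frequency. Proposition~\ref{window} gives a
nonperturbative form of this statement.

The parameters are
\begin{equation}
\lambda=C_0\Lambda^3,\quad \kappa=\lambda K+1,\quad U=\lambda\kappa+2,\quad
c=C_1U,\quad c_1=C_2\Lambda^4c^{3/2},\quad \delta=(\varepsilon/M)^{C_3},
\label{param}
\end{equation}
with large constants $C_0,\dots,C_3$ fixed in this order. If $c_1h^2>1/2$, then
$M=\Ot(N)$ and we apply the coarse solver directly to the grid. In the rest of
this section $c_1h^2\le1/2$.

\subsubsection{Poisson equation}

Let $J=\lceil L\sqrt{c_1/2}\,\rceil$, and let $\Pi$ project on the sine modes
whose three indices are all at most $J$. We regard $\Pi f$ as a sine polynomial
on the whole cell. It is determined by its values at the $J^3=\Ot(N)$ points
$X$ of a coarse grid of spacing $L/(J+1)$. For $C_0$ large,
\begin{equation}
\sup|\Pi f|\le\lambda\|f\|_\infty,\qquad
\sup|\Pi f|\le\lambda\max_X|(\Pi f)(X)| .
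\label{lebesgue}
\end{equation}
Both inequalities follow from the classical $O(\log J)$ bound on the mean
modulus of the Dirichlet kernel sampled at $2J+2$ or more equidistant points
per period \cite{zygmund}. One applies it in each direction, on the fine and on
the coarse grid respectively.

The coarse level searches over the convex set
\begin{equation}
\cK=\{\phi:\ |(\Pi\phi)(X)|\le\kappa\ \text{ for all }X\}.
\end{equation}
By Eq.~(\ref{lebesgue}), $\phi_*$ satisfies these constraints with a margin of
one. Define $\pi_X\in\Ran\Pi$ by $\langle\pi_X,\phi\rangle=(\Pi\phi)(X)$. The
Lagrange multipliers $\nu_X$ of the constraints act as an auxiliary charge
$q_\nu=\sum_X\nu_X\pi_X$, which vanishes at convergence.

\subsubsection{Kohn-Sham equations}

Divide the grid into blocks with $\lfloor\ell/h\rfloor$ points per side, where
$\ell=1/(4\sqrt c)$. Blocks at the boundary may be smaller. There are $\Ot(N)$
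blocks, and their normalized indicator functions are denoted by $\chi_a$. One
cycle maps a potential $\phi$ to a new one as follows.
\begin{enumerate}
\item Compute localized approximations $w_a$ to $[c(H_\phi+c)^{-1}]^p\chi_a$,
with $p=O(\Lambda)$.
\item Diagonalize $H_\phi$ in the span of the $w_a$. Let $\cW$ be the span of
the Ritz vectors with Ritz value at most $2c$. They are stored only through
their coefficients, as $\sum_aw_aS_{a\alpha}$.
\item Minimize, to accuracy $\delta$,
\begin{equation}
f(\gamma,\nu)=\Tr\,(T+V)\gamma+\tfrac12\|\rho_\gamma-n+q_\nu\|_\cC^2
+\kappa\sum_X|\nu_X|
\label{coarse}
\end{equation}
over all $\nu$ and all $\gamma\in\Gamma$ supported in $\cW$.
\item Form $\rho_\gamma$ on the fine grid and return
$\cC(\rho_\gamma-n+q_\nu)$.
\end{enumerate}
We start from $\phi=0$ and run $O(\Lambda)$ cycles. In the last one we set
$\nu=0$ in step 3. No orbital is ever formed or orthogonalized on the fine
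grid.

\section{Convergence and cost}

\begin{theorem}\label{main}
Assume (H1)--(H3). The algorithm returns a density matrix $\gamma\in\Gamma$ in
factored form, its energy, and its density on the fine grid, with
\[
E_*\le E(\gamma)\le E_*+\varepsilon,\qquad
\|\rho_\gamma-\rho_*\|_\infty\le\varepsilon .
\]
It uses $\Ot(M+N^{\omega+1/2})$ operations.
\end{theorem}

We first prove two lemmas on the stencil and then the contraction estimate.
After that we examine the steps of the cycle in turn.

\subsection{Resolvent estimates}

Let $\nabla$ be the forward difference, including the links to the faces. Let
$G_a=(T+a)^{-1}=BA_a^{-1}$, where $A_a=\frac12A+aB$. Extending a grid function
oddly across the faces turns these operators into convolutions on
$h\mathbb Z^3$.

\begin{lemma}\label{stencil}
(a) We have $2|k|^2/\pi^2\le2\sigma/h^2\le t(k)\le6L^2/h^4$, and
$t(k)\le|k|^2$ if $h^2|k|^2\le6$. In particular
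$\|\nabla u\|^2\le2\langle u,Tu\rangle=4\pi\|u\|_e^2$.

(b) Let $0<a\le2/h^2$. The kernel of $A_a^{-1}$ is nonnegative, and its weight
outside the cube $|z|_\infty\le r$ is at most $15a^{-1}e^{-r\sqrt a}$. The
kernel $p_a$ of $aG_a$ is a probability distribution with
$\sum_zp_a(z)|z|^2=3/a$.
\end{lemma}

\begin{proof}
(a) Since $\sum_{i<j}s_is_j\le\sigma^2/3$, Eq.~(\ref{symbols}) gives
$A\ge4\sigma B/h^2$. Also $s_j\ge k_j^2h^2/\pi^2$, and $4\sigma/h^2$ is the
symbol of $\nabla^T\nabla$. The upper bounds follow from
$A\le\min(12/h^2,|k|^2)$ and $B\ge\max(h^2/L^2,\,1-h^2|k|^2/12)$.

(b) For $ah^2\le2$ the off-center weights of $A_a$ are nonpositive, and all its
weights sum to $a$. The Neumann series about the central weight therefore has
nonnegative terms and total weight $1/a$. Now weight the series with
$e^{\pm\sqrt a z_j}$, and put $s=\sinh^2(h\sqrt a/2)\le0.3\,ah^2$. The weighted
series sums to $[a(1+s/3)-2s/h^2]^{-1}\le2.5/a$. Adding the six directions
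gives the tail bound. Finally, $B$ is a probability distribution, and the
Fourier transform of $p_a$ is $a/(a+t(k))=1-|k|^2/2a+O(|k|^4)$.
\end{proof}

Since $1/h\le L/h\le2M^{1/3}$, the norms of $T$ and $\cC$ are at most $M^C$.
The norms $\|\cdot\|$, $\|\cdot\|_\infty$, $\|\cdot\|_e$ and $\|\cdot\|_\cC$
are equivalent within factors $M^C$.

For a family of grid functions $F=(F_i)$ we write $|F(x)|^2=\sum_iF_i(x)^2$ and
$\|F\|^2=\sum_i\|F_i\|^2$. In Lemma~\ref{resolvent} and
Section~\ref{rate}, $U\ge K$ is arbitrary.

\begin{lemma}\label{resolvent}
Let $\|\phi\|_\infty\le U$, $a\ge4U$ and $R=(H_\phi+a)^{-1}$.

(a) The projector $P_a$ on the eigenvalues of $H_\phi$ up to $a$ has density at
most $Ca^{3/2}$.

(b) If $a\le2/h^2$, then for every grid function $u$ and every family $F$,
\[
\|[u,R]F\|\le Ca^{-3/2}\|\nabla u\|\max_x|F(x)| .
\]
\end{lemma}

\begin{proof}
Put $W=V+\phi$. Its norm is at most $a/2$ on both $\ell^2$ and $\ell^\infty$.
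Hence $\|R\|\le2/a$ on $\ell^2$, and $R=(1-RW)G_a$ with $\|1-RW\|\le2$.

(a) We have $P_a\le4a^2R^2$. With $\delta_x=h^{-3}1_x$, the density at $x$ is
therefore at most
\[
16a^2\|G_a\delta_x\|^2\le16a^2\,\frac8{L^3}\sum_k
\big(2|k|^2/\pi^2+a\big)^{-2}\le Ca^{3/2}.
\]
The last step bounds the sum by an integral.

(b) By Lemma~\ref{stencil}(b), $G_a$ has norm at most $1/a$ on $\ell^\infty$.
Thus $R$ and $1-WR$ increase $\max|F|$ by factors of at most $2/a$ and $2$.
From $[u,R]=R[T+V,u]R$ and $[u,G_a]=G_a[T,u]G_a$ we obtain
\begin{equation}
[u,R]=(1-RW)[u,G_a](1-WR)+R[V,u]R .
\label{comm}
\end{equation}
Extend $u$ evenly and $F$ oddly. Then
\[
([u,G_a]F)(x)=a^{-1}\sum_zp_a(z)\,[u(x)-u(x+z)]\,F(x+z).
\]
The period cell of the extension consists of eight copies of the original cell,
so $\|u(\cdot+z)-u\|^2\le8|z|^2\|\nabla u\|^2$. The Cauchy-Schwarz inequality
with respect to $p_a$ gives
$\|[u,G_a]F\|\le\sqrt{24}\,a^{-3/2}\|\nabla u\|\max|F|$. In the same way (H2)
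gives $\|[V,u]F\|\le\sqrt8K^2\|\nabla u\|\max|F|$. Insert both bounds in
Eq.~(\ref{comm}).
\end{proof}

\subsection{Rate of convergence}\label{rate}

\begin{proposition}\label{window}
Let $\|\phi\|_\infty,\|\phi'\|_\infty\le U$ and $1000U\le c\le2/h^2$. Let
$P=P_c$ be the spectral projector of $H_\phi$. Then $P$ has rank at least $2N$,
and
\[
0\le\Omega_{\Ran P}(H_{\phi'})-\Omega(H_{\phi'})
\le C\,U^{3/2}c^{-2}\,\|\phi'-\phi\|_e^2 .
\]
\end{proposition}

\begin{proof}
Write $H=H_\phi$, $u=\phi'-\phi$, $H'=H+u$ and $Q=1-P$. By (H1), the sine modes
with indices up to $\lceil(2N)^{1/3}\rceil$ have $|k|^2\le152K$. By
Lemma~\ref{stencil}(a), $H$ then has at least $2N$ eigenvalues not exceeding
$154U$. Consequently the $N$th Ritz value $\mu$ of $H'$ in $\Ran P$ is at most
$160U$. Let $(\epsilon_i,\psi_i)$ be all the eigenpairs of $H'$ with
$\epsilon_i\le\mu$, and let $\gamma'$ be the projector on them. We have
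$\epsilon_i\ge-2U$. By Lemma~\ref{resolvent}(a),
$\bar\rho=\max_x\sum_i\psi_i(x)^2\le CU^{3/2}$.

We first reduce the problem to an estimate of $Qu\psi_i$. By the choice of
$\mu$, the quantity $\Omega_{\Ran P}(H')-N\mu$ is the minimum of
$\Tr(H'-\mu)\gamma$ over all $0\le\gamma\le P$, with no condition on the trace.
We use the trial matrix $P\gamma'P$. Since
$\Omega(H')-N\mu\ge\sum_i(\epsilon_i-\mu)$, it follows that
\begin{align*}
\Omega_{\Ran P}(H')-\Omega(H')
&\le\sum_i\big[\langle P\psi_i,(H'-\mu)P\psi_i\rangle-(\epsilon_i-\mu)\big]\\
&=\sum_i\langle Q\psi_i,(H'+\mu-2\epsilon_i)Q\psi_i\rangle .
\end{align*}
As quadratic forms on $\Ran Q$ we have
$H'+\mu-2\epsilon_i\le H+166U\le2(H-\epsilon_i)$ and $H-\epsilon_i\ge c/2$.
Moreover $(H-\epsilon_i)Q\psi_i=-Qu\psi_i$. Therefore
\begin{equation}
\Omega_{\Ran P}(H')-\Omega(H')\le\frac4c\,x_1^2,\qquad\text{where }\
x_m^2=\sum_i\|Qu^m\psi_i\|^2 .
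\label{xone}
\end{equation}

To bound $x_1$ by the gradient of $u$ alone, we derive a recursion in $m$. Put
$R=(H+c)^{-1}$ and $F_i=(\epsilon_i+c-u)\psi_i$. Then $\psi_i=RF_i$ and
$\max|F|\le2c\bar\rho^{1/2}$. Commuting $u^m$ with $R$ gives
\[
Qu^m\psi_i=RQ\big[(\epsilon_i+c)u^m\psi_i-u^{m+1}\psi_i\big]+Q[u^m,R]F_i .
\]
Since $\|RQ\|\le1/2c$ and $0<\epsilon_i+c\le1.16c$, this implies
\begin{equation}
x_m\le\frac2c\,x_{m+1}+3\,\|[u^m,R]F\| .
\label{rec}
\end{equation}
By Lemma~\ref{resolvent}(b) and $\|\nabla u^m\|\le m(2U)^{m-1}\|\nabla u\|$,
the last norm is at most $Cm(2U)^{m-1}(\bar\rho/c)^{1/2}\|\nabla u\|$. We
iterate Eq.~(\ref{rec}). The remainder $(2/c)^mx_{m+1}$ is at most
$2U\sqrt M\,(4U/c)^m$, which tends to zero. Hence
\[
x_1\le C(\bar\rho/c)^{1/2}\|\nabla u\|\sum_{m\ge1}m(4U/c)^{m-1}
\le C(\bar\rho/c)^{1/2}\|\nabla u\| .
\]
Equation~(\ref{xone}) and Lemma~\ref{stencil}(a) complete the proof.
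\end{proof}

We shall use two standard facts about orthogonal projectors \cite{dk}. First,
if $\|(1-P')P\|\le\delta\le1/2$, there is an orthogonal matrix $O$ with
$\|O-1\|\le2\delta$ that maps $\Ran P$ into $\Ran P'$. Second, let $P$ and $P'$
be spectral projectors of symmetric matrices $H$ and $H'$, belonging to
half-lines a distance $g$ apart. Then $\|PP'\|\le\|H-H'\|/g$.

\begin{theorem}\label{contract}
Let $c=C_1U\le2/h^2$ with $C_1$ large, and let $\|\phi\|_\infty\le U$. Let
$\cW$ be a subspace whose projector satisfies
$\|(1-P_\cW)P_c\|\le\delta\le1/2$. Let $\phi^+$ maximize $D_\cW$ over a closed
convex set containing $\phi_*$, and suppose that $\|\phi^+\|_\infty\le U$.
Then, with $\delta'=M^C\delta$,
\[
\|\phi^+-\phi_*\|_e\le\tfrac13\|\phi-\phi_*\|_e+2\sqrt{\delta'},\qquad
0\le D_\cW(\phi^+)-E_*\le\tfrac1{16}\|\phi^+-\phi\|_e^2+\delta' .
\]
\end{theorem}

\begin{proof}
Rotating $\Ran P_c$ into $\cW$ changes each Ritz value of $H_{\phi^+}$ by at
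most $4\delta\|H_{\phi^+}\|$. For $C_1$ large, Proposition~\ref{window} thus
gives
\begin{equation}
D_\cW(\phi^+)-D(\phi^+)\le\tfrac1{16}\|\phi^+-\phi\|_e^2+\delta' .
\label{model}
\end{equation}
Put $e_+=\|\phi^+-\phi_*\|_e$ and $e=\|\phi-\phi_*\|_e$. We use in turn the
strong concavity of $D_\cW$, the inequality $D_\cW\ge D$, and the strong
concavity of $D$:
\[
D_\cW(\phi^+)\ge D_\cW(\phi_*)+\tfrac12e_+^2\ge E_*+\tfrac12e_+^2
\ge D(\phi^+)+e_+^2 .
\]
Together with Eq.~(\ref{model}) this yields the energy bound, and also
$e_+\le\frac14(e_++e)+\sqrt{\delta'}$.
\end{proof}

For example, take $U=K$, $\delta=0$ and the set $\{\|\phi\|_\infty\le K\}$.
Then a window of {\it fixed} width reduces the error threefold in each cycle,
whatever the size of the cluster. That set has $M$ constraints, however. The
set $\cK$ has only $\Ot(N)$, at the price of the logarithms in
Eq.~(\ref{param}). From now on the parameters are those of Eq.~(\ref{param}).

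\subsection{Construction of the coarse space}

\begin{lemma}\label{basis}
Let $\|\phi\|_\infty\le U$. Steps 1 and 2 can be performed in
$\Ot(M+N^\omega)$ operations, in such a way that each $w_a$ is supported within
a distance $\Ot(1)$ of its block, $\|w_a\|,\|S\|\le e^{O(\Lambda^2)}$, and
\begin{equation}
\|(1-P_\cW)P_c\|\le\delta,\qquad\|(1-P_{3c})P_\cW\|\le\delta .
\label{angles}
\end{equation}
In particular $\rho_\gamma\le Cc^{3/2}$ for every $\gamma\in\Gamma$ supported
in $\cW$.
\end{lemma}

\begin{proof}
Write $H=H_\phi$ and $R=(H+c)^{-1}$. Let $P_Y$ project on the span $Y$ of the
$\chi_a$.

{\it Approximation.} For $g\in\Ran P_{7c}$, the Poincar\'e inequality on each
block gives
\[
\|(1-P_Y)g\|^2\le\tfrac14\ell^2\|\nabla g\|^2
\le\tfrac12\ell^2(7c+2U)\|g\|^2\le\tfrac14\|g\|^2 .
\]
Thus $P_{7c}P_YP_{7c}\ge3/4$ on $\Ran P_{7c}$. Every $g$ in that space
therefore equals $P_{7c}y$ for some $y\in Y$ with $\|y\|\le\frac43\|g\|$. Given
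$\psi\in\Ran P_{3c}$, take $g=(H+c)^p\psi$. Then
\[
\|R^py-\psi\|=\|R^p(1-P_{7c})y\|\le(8c)^{-p}\,\tfrac43(4c)^p\|\psi\|
=\tfrac43\,2^{-p}\|\psi\| .
\]
So $R^pY$ contains $\Ran P_{3c}$ up to an error $2^{1-p}$.

{\it Localization.} The singular values of $(cR)^p$ lie in $[M^{-Cp},2^p]$. It
suffices to approximate this operator to a tolerance $e^{-O(\Lambda^2)}$ that
is smaller than $2^{-p}M^{-Cp}$. Then the $w_a$ are independent, the bounds on
$\|w_a\|$ and $\|S\|$ hold, and the span $\cZ$ of the $w_a$ satisfies
$\|(1-P_\cZ)P_{3c}\|\le2^{2-p}$.

To reach this tolerance, write $R=G_c\sum_j(-WG_c)^j$, where $W=V+\phi$ and
$\|WG_c\|\le1/2$, and keep $O(\Lambda^2)$ terms. In $G_c=BA_c^{-1}$, cut the
kernel of $A_c^{-1}$ at $r=O(\Lambda^2)$, using Lemma~\ref{stencil}(b). By the
same lemma, this kernel is obtained to the required accuracy from one Fourier
transform on a periodic cube of side about $4r$.

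Each $w_a$ now results from $\Ot(1)$ operations of range $\Ot(1)$, performed on
$\Ot(h^{-3})$ points. The convolutions are done by local fast Fourier
transforms. The total work is $\Ot(Nh^{-3})=\Ot(M)$. The last factor applied is
$B$, so $w_a=Bg_a$ with $g_a$ known and localized. Hence $Tw_a=\frac12Ag_a$ is
localized too. The overlap and Hamiltonian matrices have $\Ot(1)$ nonzero
entries per row and cost $\Ot(M)$ operations. Their diagonalization costs
$\Ot(N^\omega)$.

{\it Ritz step.} Let $O$ rotate $\Ran P_{3c}$ into $\cZ$. The compression of
$OHO^T$ to $\cZ$ has the spectral projectors $OP_aO^T$ for all $a\le3c$. It
differs from the compression of $H$ by at most $2^{-p}M^C$. The backward error
of the diagonalization can be made equally small. Apply the second fact about
projectors across the intervals $(c,2c)$ and $(2c,3c)$. This gives
Eq.~(\ref{angles}) for a suitable $p=O(\Lambda)$.

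Finally,
$\rho_\gamma(x)\le\|P_\cW\delta_x\|^2\le2\|P_{3c}\delta_x\|^2+2\delta^2h^{-3}$,
and Lemma~\ref{resolvent}(a) applies.
\end{proof}

\subsection{Solution of the coarse problem}

By Lemma~\ref{stencil}(a), $T\ge c_1$ on $\Ran(1-\Pi)$. Iterating
$T^{-1}=G_{c_1}+c_1G_{c_1}T^{-1}$ gives, for every $m$,
\begin{equation}
\big\|(1-\Pi)(T^{-1}-Z_m)\big\|\le2^{-m}/c_1,\qquad
Z_m=\sum_{j<m}(c_1G_{c_1})^jG_{c_1} .
\label{split}
\end{equation}
This splitting serves both to bound the new potential and to compute the
Coulomb integrals.

\begin{lemma}\label{bounded}
Let $\phi^+$ maximize $D_\cW$ over $\cK$, with $\cW$ as in Lemma~\ref{basis}.
Then $\min f=D_\cW(\phi^+)$, and every admissible pair $(\gamma,\nu)$ satisfies
\begin{equation}
\tfrac12\|\cC(\rho_\gamma-n+q_\nu)-\phi^+\|_e^2\le f(\gamma,\nu)-\min f .
\label{gap}
\end{equation}
Moreover $\|\phi^+\|_\infty\le U-1$, and $|\nu_X|\le M^C$ at a minimizer.
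\end{lemma}

\begin{proof}
The minimum over $\nu$ of $\langle q_\nu,\phi\rangle+\kappa\sum|\nu_X|$ is zero
on $\cK$ and $-\infty$ outside. Convex duality therefore gives
$\min f=D_\cW(\phi^+)$. Expanding the square shows that $f(\gamma,\nu)$ minus
the left side of Eq.~(\ref{gap}) equals
\[
\Tr H_{\phi^+}\gamma-\langle n,\phi^+\rangle-\tfrac12\|\phi^+\|_e^2
+\langle q_\nu,\phi^+\rangle+\kappa\sum_X|\nu_X| .
\]
This is at least $D_\cW(\phi^+)$, which proves Eq.~(\ref{gap}). The bound on
$\nu$ follows by comparing $f$ at a minimizer with $f(\gamma,0)$.

At a minimizer, Eq.~(\ref{gap}) and $q_\nu\in\Ran\Pi$ give
$(1-\Pi)\phi^+=2\pi(1-\Pi)T^{-1}(\rho_\gamma-n)$. Take
$m=\lceil\log_2M\rceil$ in Eq.~(\ref{split}). By Lemma~\ref{stencil}(b) and
Eq.~(\ref{lebesgue}), the $\ell^\infty$ operator norm of $(1-\Pi)T^{-1}$ is at
most
\[
\big[(1+\lambda)m+\sqrt M\,2^{-m}\big]/c_1\le C\Lambda^4/c_1 .
\]
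Since $\|\rho_\gamma-n\|_\infty\le Cc^{3/2}$, a large $C_2$ ensures that
$\|(1-\Pi)\phi^+\|_\infty\le1$. The constraint and Eq.~(\ref{lebesgue}) give
$\|\Pi\phi^+\|_\infty\le\lambda\kappa=U-2$.
\end{proof}

We now regard $\gamma$ as a $d\times d$ matrix in the Ritz basis, where
$2N\le d=\Ot(N)$. Then
\begin{equation}
\rho_\gamma=\sum_{a,b}y_{ab}\,w_aw_b,\qquad y_{ab}=(S\gamma S^T)_{ab},
\label{pairs}
\end{equation}
and only the $\Ot(N)$ overlapping pairs contribute. The quadratic part of $f$
depends on $\gamma$ only through these $y_{ab}$. Its matrix $\mathsf G$ is the
Gram matrix, in the Coulomb product, of the functions $w_aw_b$ and $\pi_X$.

\begin{lemma}\label{integrals}
The coefficients of $f$ can be computed to any tolerance $e^{-O(\Lambda^2)}$ in
$\Ot(M+N^\omega)$ operations.
\end{lemma}

\begin{proof}
The terms involving $n$ need one Poisson solve by sine transforms, followed by
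local inner products and a sum over the low modes. By Eq.~(\ref{split}) with
$m=O(\Lambda^2)$, we may replace $T^{-1}$ in $\mathsf G$ by
$Z_m+\Pi(T^{-1}-Z_m)$.

We truncate $Z_m$ to range $\Ot(1)$ as in Lemma~\ref{basis}. Applying it to all
the products $w_aw_b$, and taking the nonzero inner products, costs $\Ot(M)$.

The second term is diagonal in the $\Ot(N)$ low modes, which also span the
$\pi_X$. It thus requires only the low sine coefficients of each product. These
modes have wave numbers $\Ot(1)$, and the product is supported in a cube of
side $\Ot(1)$. On that cube each mode agrees with its Taylor polynomial of
degree $\Ot(1)$ to the required tolerance. We compute the $\Ot(1)$ moments of
each product, which costs $\Ot(M)$ in all. Each coefficient then costs
$\Ot(1)$. The remaining matrix products cost $\Ot(N^\omega)$.
\end{proof}

We add to the computed $\mathsf G$ a multiple of the identity that exceeds its
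error, so that it is positive definite. Because $\|S\|\le e^{O(\Lambda^2)}$,
the tolerance can be chosen so that $f$ changes by less than $\delta/4$ on the
domain used below.

\begin{lemma}\label{ipm}
Given these coefficients, step 3 takes $\Ot(N^{\omega+1/2})$ operations.
\end{lemma}

\begin{proof}
Write $\nu=\nu^+-\nu^-$ with $0\le\nu^\pm_X\le M^C$. Then $f$ is a convex
quadratic function on a bounded domain. Its Hessian is
$\mathsf A^T\mathsf G\mathsf A$, where $\mathsf A$ maps $(\gamma,\nu^\pm)$ to
$(y,\nu)$. Take the barrier $b=-\log\det\gamma-\log\det(1-\gamma)$ plus the
logarithmic barriers of the intervals. It is self-concordant, with parameter
$\vartheta=\Ot(N)$. On the slice $\Tr\gamma=N$ its center is
$\gamma=(N/d)1$, with each $\nu_X^\pm$ at its midpoint.

We use the path-following theorem for convex quadratic objectives
\cite[Chap.~3]{nn}. Starting from the center, one follows the minimizers of
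$\tau f+b$ up to $\tau=O(\vartheta/\delta)$, and reaches accuracy $\delta/2$ in
$O(\sqrt\vartheta\,\Lambda)$ Newton steps. The iterates stay within distance
$1/2$ of the path in the local Hessian norm. Each Newton system need only be
solved to a small fixed relative error in that norm. It remains to do this in
$\Ot(N^\omega)$ operations.

We first bound the eigenvalues $g_\alpha$ of $\gamma$ away from 0 and 1. On the
path, $\gamma^{-1}-(1-\gamma)^{-1}$ differs from a multiple of the identity by
$\tau\nabla_\gamma f$. The latter has norm at most $\beta=e^{O(\Lambda)}$.
Since $1\le N\le d/2$, some $g_\alpha$ is at least $1/d$ and some $g_\alpha$ is
at most $1/2$. Hence all the numbers $g_\alpha^{-1}-(1-g_\alpha)^{-1}$ lie in
$[-2\beta,d+2\beta]$. This gives $g_\alpha,1-g_\alpha\ge e^{-O(\Lambda)}$ on
the path. The same holds at the iterates, within a factor 2.

In the eigenbasis of $\gamma$, the Hessian of $b$ multiplies the entry
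$(\alpha,\alpha')$ by
\[
\frac1{g_\alpha g_{\alpha'}}+\frac1{(1-g_\alpha)(1-g_{\alpha'})} .
\]
Sort the eigenvalues into $O(\Lambda)$ classes, within each of which both $g$
and $1-g$ vary by at most a factor 2. Let $\Theta_I$ be the spectral projector
of class $I$. On each pair of classes, replace the multiplier by its largest
value $m_{II'}$. Keep the diagonal Hessian in $\nu^\pm$ unchanged. The
resulting operator $\mathsf H_0$ is spectrally equivalent to the Hessian of $b$
within a factor 4. A diagonalization of $\gamma$ with error $e^{-O(\Lambda)}$
changes this factor to at most 5.

The inverse of $\mathsf H_0$ maps a symmetric matrix $\xi$ to
$\sum_{I,I'}m_{II'}^{-1}\Theta_I\xi\Theta_{I'}$. With $Q^I=S\Theta_IS^T$, the
$y$ block of $\mathsf S=\mathsf A\mathsf H_0^{-1}\mathsf A^T$ is therefore
\begin{equation}
\mathsf S_{ab,a'b'}=\tfrac12\sum_{I,I'}m_{II'}^{-1}
\big(Q^I_{aa'}Q^{I'}_{bb'}+Q^I_{ab'}Q^{I'}_{ba'}\big).
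\end{equation}
The matrices $Q^I$ cost $\Ot(N^\omega)$. Each of the $\Ot(N^2)$ entries of
$\mathsf S$ then costs $\Ot(1)$. By the Woodbury identity,
\[
(\mathsf H_0+\tau\mathsf A^T\mathsf G\mathsf A)^{-1}
=\mathsf H_0^{-1}-\mathsf H_0^{-1}\mathsf A^T
\big[(\tau\mathsf G)^{-1}+\mathsf S\big]^{-1}\mathsf A\mathsf H_0^{-1},
\]
and this operator can be applied in $\Ot(N^\omega)$ operations. The trace
constraint requires one extra application. We thus have a preconditioner that
is equivalent to the Newton matrix within a factor 5. The Newton matrix itself
is applied with a few matrix products. Preconditioned Richardson iteration
solves the system in $\Ot(1)$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose first that $c_1h^2>1/2$, so that $M=\Ot(N)$. Take the normalized unit
vectors of the grid as the $w_a$, with $S=1$ and $\nu=0$. The matrices $T$ and
$\cC$ are formed by sine transforms in $\Ot(M^2)$ operations.
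Lemma~\ref{ipm} then gives $E(\gamma)\le E_*+\delta$.

Now let $c_1h^2\le1/2$. Suppose that a cycle starts from a potential with
$\|\phi\|_\infty\le U$, as the first one does. By Lemma~\ref{bounded},
$\|\phi^+\|_\infty\le U-1$, and the potential returned lies within
$\sqrt{2\delta}$ of $\phi^+$ in the norm $\|\cdot\|_e$. Its maximum norm is
thus at most $U-1+M^C\sqrt\delta\le U$. By induction, Lemma~\ref{basis} and
Theorem~\ref{contract} apply to every cycle. The errors
$e_i=\|\phi_i-\phi_*\|_e$ satisfy
\[
e_{i+1}\le\tfrac13e_i+M^C\sqrt\delta,\qquad e_0\le M^C .
\]
After $O(\Lambda)$ cycles we have $e_i\le M^C\sqrt\delta$.

In the last cycle $\phi^+$ is equally close to $\phi_*$, so it lies in the
interior of $\cK$. It is then the unconstrained maximizer of $D_\cW$. The
minimum of $E$ over density matrices supported in $\cW$ therefore equals
$D_\cW(\phi^+)$. By Theorem~\ref{contract}, the output satisfies
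$E(\gamma)\le E_*+M^C\delta$.

In both cases, convexity gives
$\frac12\|\rho_\gamma-\rho_*\|_\cC^2\le E(\gamma)-E_*$. Hence
$\|\rho_\gamma-\rho_*\|_\infty\le M^C\sqrt\delta$. The constants in these
bounds do not depend on $C_3$, so a large $C_3$ gives the stated accuracy.

Steps 1--3 cost $\Ot(M+N^{\omega+1/2})$ by Lemmas~\ref{basis},
\ref{integrals} and \ref{ipm}. Step 4 and the evaluation of $E(\gamma)$ cost
$\Ot(M+N^\omega)$, by Eq.~(\ref{pairs}) and one Poisson solve. There are
$O(\Lambda)$ cycles. \qed

\section{Exchange-correlation and fragmentation energies}

In the local density approximation the energy is
$E_{KS}(\gamma)=E(\gamma)+h^3\sum_xe_{xc}(\rho_\gamma(x))$, where $V$ now
contains only the ionic part. We assume that $e_{xc}$ is concave and
continuously differentiable on $[0,\infty)$, with $e_{xc}\le0$ and
$e_{xc}(0)=0$. Slater exchange is an example. Following Ref.~\cite{hxx2}, we
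update the exchange-correlation potential in an outer loop. For a concave
$e_{xc}$ this is the concave-convex procedure \cite{cccp}, and its standard
descent argument applies.

Let $\gamma_0$ be the output of Theorem~\ref{main} for $E$. Given $\gamma_j$
with density $\rho_j$, let $E_j$ be $E_{KS}$ with the exchange-correlation term
linearized at $\rho_j$. Up to a constant, $E_j$ has the form (\ref{energy})
with $V+e_{xc}'(\rho_j)$ in place of $V$. Let $\gamma_{j+1}$ be the output of
Theorem~\ref{main} for $E_j$. We measure the lack of self-consistency by
\[
r_j=E_j(\gamma_j)-\min_\Gamma E_j\ge0 .
\]
This residual vanishes exactly when $\gamma_j$ solves the full KS equations
with the lowest levels filled. The next pass computes it to within
$\varepsilon$.

\begin{corollary}
Suppose that $|e_{xc}'(\rho_j)|\le K$, and that (H1)--(H3) hold with the same
$K$ in every pass. Then each pass costs $\Ot(M+N^{\omega+1/2})$ operations, and
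\[
\min_{j<I}r_j\le KN/I+2\varepsilon .
\]
If in addition $E_{KS}(\gamma_j)-E_\infty\le\theta r_j$ for all $j$, with some
$E_\infty$ and some $\theta\ge1$, then
\[
E_{KS}(\gamma_j)-E_\infty\le(1-1/\theta)^j\,[E_{KS}(\gamma_0)-E_\infty]
+\theta\varepsilon .
\]
\end{corollary}

\begin{proof}
Concavity gives $E_{KS}\le E_j$, with equality at $\gamma_j$. Hence
$E_{KS}(\gamma_{j+1})\le E_{KS}(\gamma_j)-r_j+\varepsilon$, which already
proves the second claim. For the first, note that
$E_{KS}(\gamma_0)\le\min E+\varepsilon$. Also
$e_{xc}(\rho)\ge\rho e_{xc}'(\rho)$, so $E_{KS}(\gamma_I)\ge\min E-KN$. Summing
the descent inequality over $j<I$ gives the result.
\end{proof}

The cost of reaching a fixed residual per electron is thus again additive in
$M$ and a power of $N$. Under the additional stability inequality, the number
of passes is logarithmic in the accuracy. We have not verified that inequality
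for any particular cluster. Since $E_{KS}$ is not convex, neither statement
guarantees its global minimum.

A dissociation energy such as
$E({\rm Li}_9^+)+E({\rm Li}_2)-E({\rm Li}_{11}^+)$ is a combination of three
total energies. The error in Theorem~\ref{main} is an absolute one, and enters
the cost only through its logarithm. Within the model (\ref{energy}), at given
geometries and on a given grid, nearly degenerate fragmentation channels can
therefore be resolved at a polylogarithmic extra cost. This holds even when the
parent or a fragment has a degenerate Fermi level. We make no new prediction
for ${\rm Li}_{11}^+$.

\section{Summary and Conclusions}

We have shown that the zero-temperature {\it Mehrstellen} KS problem, with
self-consistent Hartree potential, can be solved in $\Ot(M+N^{\omega+1/2})$
operations. The factor $N$ or $N^2$ that multiplies the grid size in the FMG
scheme of Ref.~\cite{abt}, and in later orbital-based solvers, is removed. The
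number of cycles is logarithmic, and the method needs no gap, smearing, mixing
parameter or initial guess.

The result has limits. It is an operation count in exact arithmetic. The powers
of the logarithm are large and have not been optimized, and the algorithm has
not been implemented. At a fixed number of grid points per electron, a single
density evaluation by selected inversion is cheaper than Eq.~(\ref{cost}); in
that regime our gain is the guarantee of convergence. The bound on $\phi_*$ in
(H3) is a hypothesis. For a self-consistent exchange-correlation potential,
logarithmic dependence on the accuracy needs the stability condition of Section
IV. The contraction estimate of Theorem~\ref{contract} does not depend on how
the subspace is built, so it also applies to other adaptive local bases
\cite{filter,alb} whenever they meet its hypotheses.

\end{document}
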